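\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title{Elliptic Pfaffians for the OS boundary \\ from the addition formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short direct proof of Motegi's Pfaffian formula for the partition
function of the elliptic free-fermionic face model with OS boundary.
We place explicit anticommuting elements on the edges of the lattice
and read off the formula from a telescoping sum.
The only nontrivial input is the addition formula for theta functions.
The identity between Motegi's two elliptic Pfaffians,
and with it his second formula, follows from a brief residue argument.
\end{abstract}

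\section{Introduction}

Many partition functions of integrable lattice models are determinants or
Pfaffians. The basic example is the six-vertex model with domain wall boundary,
whose partition function was characterized by Korepin \cite{Ko} and evaluated
by Izergin \cite{Iz}. Tsuchiya \cite{Ts} and Kuperberg \cite{Ku} carried their
method to other boundaries. One of Kuperberg's Pfaffians belongs to a triangle
with an off-diagonal $K$-matrix along its diagonal, the OS boundary.

Pfaffians with elliptic entries have been studied by Okada \cite{Ok},
Rains \cite{Ra} and Rosengren \cite{Ro1,Ro2}. Motegi \cite{Mo} found two more
by putting the OS boundary on an elliptic free-fermionic face model.
His proof, the only earlier one we know, is an Izergin--Korepin analysis.
It derives the symmetry of the partition function from the dynamical
Yang--Baxter and reflection equations, and finds its quasi-periods and a
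recursion. It then checks that the proposed answer is entire and has the same
quasi-periods and recursion, and concludes by elliptic interpolation.

We prove the main formula of \cite{Mo} by a direct computation which has none
of these steps. We attach an element of an exterior algebra to every edge.
A local relation turns a product along the diagonal of the triangle into the
partition function times a product along the bottom. The first product is the
exponential of a telescoping sum, and gives the Pfaffian. The second is a
triangular determinant, and gives the prefactor. We then compare the two
Pfaffians of \cite{Mo} without using the lattice. Thus we recover
Theorems 4.2, 4.4 and 4.5 of \cite{Mo} in full, and quote no result of that paper.

The theorems are Motegi's, and our tools also have a history.
The free-fermion condition goes back to Fan and Wu \cite{FW}, and its treatment
by anticommuting variables is classical \cite{Sa}.
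Our local relation has the form of a Zamolodchikov--Faddeev relation \cite{ZZ}.
Proposition \ref{prop:sweep} is a vertex model version of the Pfaffian formulas
for nonintersecting paths and sums of minors \cite{St,IW};
Lee \cite{Lee} applied the path method to off-diagonally symmetric domino tilings.
Our edge functions are one-particle wavefunctions, of the same shape as the
one-row matrix elements in \cite{Mo}. They are also analogues of the
functions in the kernel of Fock's Kasteleyn operator \cite{Fo,BCT}.
What we add is the way these tools combine to evaluate the OS partition function.

Section 2 fixes notation and gives one theta function identity.
Section 3 describes the model and the local relation.
The three theorems are proved in Section 4, and Section 5 has closing remarks.

\section{Preliminaries}

Let $\Lambda$ be the exterior algebra over $\mathbf{C}$ generated by
$\xi_1,\dots,\xi_{2n}$, and let $\{\omega\}_{2n}$ denote the part of degree $2n$
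of $\omega\in\Lambda$. The definition of the Pfaffian as a signed sum over
perfect matchings can be written
\begin{equation}
\Big\{\exp\Big(\sum_{i<j}x_{ij}\,\xi_i\xi_j\Big)\Big\}_{2n}
=\Pf(x_{ij})\,\xi_1\cdots\xi_{2n}. \label{pf}
\end{equation}

Fix $0<{\bf q}<1$, put $\tau=-i\log({\bf q})/\pi$, and define
\[
[u]=2\sinh(\pi iu)\prod_{j\ge1}
\big(1-2{\bf q}^{2j}\cosh(2\pi iu)+{\bf q}^{4j}\big)(1-{\bf q}^{2j}).
\]
This function is entire and odd, its zeros are simple and form the lattice
$\mathbf{Z}+\tau\mathbf{Z}$, and
\[
[u+1]=-[u],\qquad [u+\tau]=-{\bf q}^{-1}e^{-2\pi iu}[u].
\]
In particular $[u+1/2]=[1/2-u]=-[u-1/2]$.
Weierstrass's addition formula (see \cite{Koo}) states that
\[
[u+x][u-x][v+y][v-y]-[v+x][v-x][u+y][u-y]=[x+y][x-y][u+v][u-v].
\]
With $x=(\lambda+\mu)/2$, $y=(\lambda-\mu)/2$, $v=t+x$ and $u=v+\nu$, it becomes
\begin{multline}
[t+\lambda][t+\mu][t+\nu][t+\lambda+\mu+\nu]
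-[t][t+\lambda+\mu][t+\lambda+\nu][t+\mu+\nu]\\
=[\lambda][\mu][\nu][2t+\lambda+\mu+\nu]. \label{add}
\end{multline}
All formulas below are identities of meromorphic functions,
so we take the parameters to be generic. We use the abbreviations
\[
e_g(x)=\frac{[x+g]}{[x]},\qquad s(x)=e_{1/2}(x),\qquad
X(z,w)=\frac{[1/2][w-z][z+w+h]}{[h][z+w][w-z+1/2]}.
\]
Note that $s$ is odd, $s(x)s(x+1/2)=-1$, and $X(w,z)=-X(z,w)$.

\begin{lemma}\label{lem:corner}
We have
\begin{multline*}
e_h(z-u)e_h(w+u)-e_h(w-u)e_h(z+u)\\
=\frac{[h]^2}{[1/2]^2}\,X(z,w)\,\big(s(z-u)s(w-u)-s(z+u)s(w+u)\big).
\end{multline*}
\end{lemma}

\begin{proof}
By \eqref{add} with $(t,\lambda,\mu,\nu)=(z-u,\,h,\,2u,\,w-z)$, the left side is
\[
\frac{[h][2u][w-z][z+w+h]}{[z-u][z+u][w-u][w+u]}.
\]
The same evaluation with $1/2$ and $-w$ in place of $h$ and $w$ gives
\[
s(z-u)s(w-u)-s(z+u)s(w+u)=\frac{[1/2][2u][z+w][w-z+1/2]}{[z-u][z+u][w-u][w+u]}.
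\]
Take the quotient.
\end{proof}

\section{Elliptic free-fermionic face model}

The dynamical $R$-matrix and the $K$-matrix of \cite{Mo} are
\[
R(u,v|g)=\begin{pmatrix}
a&0&0&0\\ 0&b_-&c_+&0\\ 0&c_-&b_+&0\\ 0&0&0&a
\end{pmatrix},\qquad
K=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
in the bases $|00\rangle,|01\rangle,|10\rangle,|11\rangle$ and
$|0\rangle,|1\rangle$. Here $x=u-v$ and
\[
a=[x+1/2],\qquad b_\pm=\frac{[g\pm1/2][x]}{[g]},\qquad
c_\pm=\frac{[1/2][g\pm x]}{[g]}.
\]
These weights have period $1$ in $g$. We view
$\langle\gamma\delta|R|\alpha\beta\rangle$ as the weight of a vertex whose
west, south, east and north edges have the labels $\alpha,\beta,\gamma,\delta$.

We shall attach quantities $W,S,E,N$ to these four edges, subject to
\begin{equation}
b_-W=c_+S+aE,\qquad b_-N=aS+c_-E. \label{lin}
\end{equation}

\begin{lemma}\label{lem:sol}
If $x=p-r$, then \eqref{lin} is solved by
\[
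W=-s(r)e_g(p),\quad S=e_{g+1/2}(r),\quad
E=-e_{g+1/2}(p),\quad N=-s(p)e_g(r).
\]
\end{lemma}

\begin{proof}
After multiplication by $[g][p][r]$, the first equation reads
\[
[g+1/2][x][r+1/2][p+g]=[1/2][g+x][p][r+g+1/2]-[g][r][x+1/2][p+g+1/2].
\]
This is \eqref{add} with $(t,\lambda,\mu,\nu)=(1/2,\,g,\,r,\,x-1/2)$.
Exchanging $p$ and $r$ changes $(a,b_-,c_+)$ into $(a,-b_-,c_-)$ and
$(W,S,E)$ into $(N,-E,-S)$, so it gives the second equation.
\end{proof}

\begin{lemma}\label{lem:exch}
Let $W,S,E,N\in\Lambda$ have degree one and satisfy \eqref{lin}.
Then for all $\alpha,\delta\in\{0,1\}$,
\begin{equation}
b_-\,W^{\alpha}N^{1-\delta}
=\sum_{\beta,\gamma\in\{0,1\}}\langle\gamma\delta|R|\alpha\beta\rangle\,
S^{1-\beta}E^{\gamma}, \label{exch}
\end{equation}
where every zeroth power means $1$.
\end{lemma}

\begin{proof}
The case $(\alpha,\delta)=(0,1)$ is $b_-=b_-$, and the cases $(1,1)$ and $(0,0)$
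are \eqref{lin}. The case $(1,0)$ is $b_-WN=b_+SE$. By \eqref{lin} we have
$b_-^2WN=(c_+c_--a^2)SE$, so we need the free-fermion condition
$c_+c_--a^2=b_+b_-$. Multiplied by $-[g]^2$, this is \eqref{add} with
$(t,\lambda,\mu,\nu)=(1/2,\,g-1/2,\,x,\,-x)$.
\end{proof}

\section{Partition functions with OS boundary}

Let $h_{ik}=h$ if $k-i$ is odd and $h_{ik}=h+1/2$ if $k-i$ is even.
On $(\mathbf{C}^2)^{\otimes2n}$, with subscripts indicating tensor factors, put
\[
T_i=R_{i,2n}(u_i,-u_{2n}|h_{i,2n})\cdots
R_{i,i+1}(u_i,-u_{i+1}|h_{i,i+1})\,K_i .
\]
The partition function with OS boundary \cite{Mo} is
\[
P_{2n}=P_{2n}(u_1,\dots,u_{2n}|h)
=\langle0\cdots0|\,T_{2n}\cdots T_1\,|0\cdots0\rangle .
\]
It is a state sum on the lattice of Figure \ref{fig}, whose points $(i,k)$,
$1\le i\le k\le2n$, lie in row $i$ from the bottom and column $k$ from the left.
The corner $(j,j)$ carries $K$. The vertex $(i,k)$ with $i<k$ carries $R$, with
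\begin{equation}
x=u_i+u_k,\qquad g=h+(k-i-1)/2\equiv h_{ik}\pmod 1. \label{xg}
\end{equation}
The bottom and right boundary edges are labelled $0$,
and all other labels are summed over.

\begin{figure}[ht]
\centering
\setlength{\unitlength}{1cm}
\begin{picture}(12,4.5)(0.3,-0.2)
\put(1,0.3){\line(0,1){0.7}} \put(2,0.3){\line(0,1){1.7}}
\put(3,0.3){\line(0,1){2.7}} \put(4,0.3){\line(0,1){3.7}}
\put(1,1){\line(1,0){3.7}} \put(2,2){\line(1,0){2.7}}
\put(3,3){\line(1,0){1.7}} \put(4,4){\line(1,0){0.7}}
\multiput(1,1)(1,1){4}{\circle*{0.18}}
\multiput(1,0)(1,0){4}{\makebox(0,0){$0$}}
\multiput(5,1)(0,1){4}{\makebox(0,0){$0$}}
\put(8.7,2){\line(1,0){1.6}} \put(9.5,1.2){\line(0,1){1.6}}
\put(8.6,2){\makebox(0,0)[r]{$W=E_{i,k-1}$}}
\put(10.4,2){\makebox(0,0)[l]{$E=E_{ik}$}}
\put(9.5,2.9){\makebox(0,0)[b]{$N=S_{i+1,k}$}}
\put(9.5,1.1){\makebox(0,0)[t]{$S=S_{ik}$}}
\end{picture}
\caption{The lattice for $2n=4$, with dots for the $K$-matrices,
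and the four edges at the vertex $(i,k)$.}
\label{fig}
\end{figure}

Every edge runs south or east from a unique point $(i,k)$.
We write $S_{ik}$ and $E_{ik}$ for quantities attached to these two edges.

\begin{proposition}\label{prop:sweep}
Let $S_{ik},E_{ik}\in\Lambda$ have degree one. Suppose that $E_{i,2n}=0$ for
all $i$, and that $(W,S,E,N)=(E_{i,k-1},S_{ik},E_{ik},S_{i+1,k})$ satisfies
\eqref{lin} at every vertex $(i,k)$ with $i<k$. Let $B$ be the product of the
weights $b_-$ of all these vertices. Then
\begin{equation}
B\,\Big\{\exp\Big(\sum_{j=1}^{2n}S_{jj}E_{jj}\Big)\Big\}_{2n}
=P_{2n}\;S_{11}S_{12}\cdots S_{1,2n}. \label{sweep}
\end{equation}
\end{proposition}

\begin{proof}
The elements $S_{jj}E_{jj}$ commute and have square zero, so the exponential is
\[
\prod_{j=1}^{2n}(1+S_{jj}E_{jj})
=\prod_{j=1}^{2n}\ \sum_{\alpha,\delta}\langle\alpha|K|\delta\rangle\,
S_{jj}^{1-\delta}E_{jj}^{\alpha}.
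\]
Multiply by $B$, and apply \eqref{exch} once at each vertex, in order of
increasing $k-i$. When the turn of $(i,k)$ comes, the powers of $E_{i,k-1}$ and
$S_{i+1,k}$ stand next to each other in this order, so no reordering is needed.
The step uses up one factor $b_-$, replaces these powers by powers of $S_{ik}$
and $E_{ik}$, and inserts the weight of the vertex. We end with
\[
\sum_{\beta,\gamma\in\{0,1\}^{2n}}Z_{\beta\gamma}\;
S_{11}^{1-\beta_1}\cdots S_{1,2n}^{1-\beta_{2n}}\,
E_{1,2n}^{\gamma_1}\cdots E_{2n,2n}^{\gamma_{2n}},
\]
where $Z_{\beta\gamma}$ is the state sum with labels $\beta$ at the bottom and
$\gamma$ on the right. Since $E_{i,2n}=0$, only $\gamma=0$ contributes.
The part of degree $2n$ is then the term $\beta=0$, and $Z_{00}=P_{2n}$.
\end{proof}

We now choose the edge elements and compute both sides of \eqref{sweep}.

\begin{theorem}[{\cite[Theorem 4.2]{Mo}}]\label{thm:main}
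For every $n\ge1$,
\begin{multline*}
P_{2n}=\prod_{1\le i<j\le2n}\frac{[u_j+u_i][u_j-u_i+1/2]}{[u_j-u_i]}\\
\times\Pf\left(\frac{[1/2][u_j-u_i][u_i+u_j+h]}
{[h][u_i+u_j][u_j-u_i+1/2]}\right)_{1\le i,j\le2n}.
\end{multline*}
\end{theorem}

\begin{proof}
For $1\le i\le k\le2n$ define
\begin{gather*}
\Phi_{ik}(z)=(-1)^{i-1}\,
\frac{\prod_{j<i}s(z+u_j)}{\prod_{j\le k}s(z-u_j)},\\
S_{ik}(z)=\Phi_{ik}(z)\,e_{h+(k-i)/2}(z-u_k),\qquad
E_{ik}(z)=-\Phi_{ik}(z)\,e_{h+(k-i)/2}(z+u_i).
\end{gather*}
The function $\Phi_{ik}$ vanishes at $u_1,\dots,u_k$. In particular $S_{ik}(z)$
and $E_{ik}(z)$ are regular at every $u_l$, and we may put
\[
S_{ik}=\sum_{l=1}^{2n}S_{ik}(u_l)\,\xi_l,\qquad
E_{ik}=\sum_{l=1}^{2n}E_{ik}(u_l)\,\xi_l .
\]
Then $E_{i,2n}=0$. At the vertex $(i,k)$, take $p=z+u_i$, $r=z-u_k$ and $x,g$ as
in \eqref{xg}. Since $\Phi_{i,k-1}=s(r)\Phi_{ik}$ and
$\Phi_{i+1,k}=-s(p)\Phi_{ik}$, the four edge functions are $\Phi_{ik}$ times
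those of Lemma \ref{lem:sol}. Hence Proposition \ref{prop:sweep} applies.

\emph{The diagonal telescopes.} Let $\Psi_0=1$ and
$\Psi_j(z)=\prod_{l\le j}s(z+u_l)/s(z-u_l)$, so that
\[
\Phi_{jj}(z)s(z-u_j)=(-1)^{j-1}\Psi_{j-1}(z),\qquad
\Phi_{jj}(z)s(z+u_j)=(-1)^{j-1}\Psi_j(z).
\]
Lemma \ref{lem:corner} with $u=u_j$ gives
\[
S_{jj}(z)E_{jj}(w)-S_{jj}(w)E_{jj}(z)
=\frac{[h]^2}{[1/2]^2}X(z,w)
\big(\Psi_j(z)\Psi_j(w)-\Psi_{j-1}(z)\Psi_{j-1}(w)\big).
\]
Sum over $j$. As $\Psi_{2n}$ vanishes at every $u_l$, we obtain
\begin{equation}
\sum_{j=1}^{2n}S_{jj}E_{jj}
=-\frac{[h]^2}{[1/2]^2}\sum_{k<l}X(u_k,u_l)\,\xi_k\xi_l. \label{diag}
\end{equation}

\emph{The bottom is triangular.} The function
\[
S_{1k}(z)=\frac{[z-u_k+h+(k-1)/2]}{[z-u_k+1/2]}\prod_{j<k}\frac1{s(z-u_j)}
\]
vanishes at $u_1,\dots,u_{k-1}$. Multiplying the values $S_{1k}(u_k)$, we get
\begin{equation}
S_{11}\cdots S_{1,2n}
=\left(\frac{[h][h+1/2]}{[1/2]^2}\right)^{n}
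\prod_{j<k}\frac1{s(u_k-u_j)}\ \xi_1\cdots\xi_{2n}. \label{bottom}
\end{equation}

Finally, $b_-/[u_i+u_k]$ equals $-s(h)$ at the $n^2$ vertices with $k-i$ odd,
and $1/s(h)$ at the other $n^2-n$ vertices. So
$B=(-s(h))^n\prod_{i<k}[u_i+u_k]$.
Insert this, \eqref{diag} and \eqref{bottom} into \eqref{sweep}, and use \eqref{pf}.
The factor $([h][h+1/2]/[1/2]^2)^n$ appears on both sides and cancels, leaving
\[
P_{2n}=\prod_{i<j}[u_i+u_j]\,s(u_j-u_i)\cdot\Pf\big(X(u_i,u_j)\big). \qedhere
\]
\end{proof}

The other two results of \cite{Mo} need no further work on the lattice.

\begin{theorem}[{\cite[Theorem 4.5]{Mo}}]\label{thm:identity}
With $i,j$ ranging over $1,\dots,2n$,
\begin{multline*}
\prod_{i<j}[u_j+u_i]\,
\Pf\left(\frac{[u_j-u_i][u_i+u_j+h]}{[u_i+u_j][u_j-u_i+1/2]}\right)\\
=\prod_{i<j}[u_j+u_i+1/2]\,
\Pf\left(\frac{[u_j-u_i][u_i+u_j+h]}{[u_i+u_j+1/2][u_j-u_i+1/2]}\right).
\end{multline*}
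\end{theorem}

\begin{proof}
The claim is the vanishing of
\[
D=\Pf\big(X(u_i,u_j)\big)-\prod_{i<j}s(u_i+u_j)\,
\Pf\left(\frac{X(u_i,u_j)}{s(u_i+u_j)}\right).
\]
It is clear for $n=1$. For $n>1$, write $z=u_1$, expand both Pfaffians along the
first row, and apply the case $n-1$ to the minors. This gives
\[
D(z)=\sum_{k=2}^{2n}(-1)^kX(z,u_k)
\Big(1-\prod_{j\ne1,k}s(z+u_j)s(u_k+u_j)\Big)
\Pf\big(X(u_i,u_j)\big)_{i,j\ne1,k}.
\]
The product has $2n-2$ factors. So the bracket has periods $1$ and $\tau$,
because $s(x+\tau)=-s(x)$, and it vanishes at $z=u_k+1/2$, because
$s(x+1/2)s(x)=-1$. This zero cancels a pole of $X(z,u_k)$.
Modulo periods, $D$ therefore has at most simple poles at the points $-u_k$,
and no others. Also $D(u_k)=0$ for $k\ge2$, as both Pfaffians are alternating.
Hence
\[
G(z)=D(z)\prod_{k=2}^{2n}\frac{[z+u_k]}{[z-u_k]}
\]
is entire. It has period $1$. Since $X(z+\tau,w)=-e^{-2\pi ih}X(z,w)$, it
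satisfies $G(z+\tau)=\rho\,G(z)$ with
$\rho=-\exp(-2\pi i(h+2u_2+\dots+2u_{2n}))$.
Its Fourier coefficients obey $({\bf q}^{2m}-\rho)G_m=0$ for $m\in\mathbf{Z}$,
so $G=0$ for generic $h$.
\end{proof}

Theorems \ref{thm:main} and \ref{thm:identity} together give the second formula.

\begin{theorem}[{\cite[Theorem 4.4]{Mo}}]\label{thm:second}
For every $n\ge1$,
\begin{multline*}
P_{2n}=\prod_{1\le i<j\le2n}\frac{[u_j+u_i+1/2][u_j-u_i+1/2]}{[u_j-u_i]}\\
\times\Pf\left(\frac{[1/2][u_j-u_i][u_i+u_j+h]}
{[h][u_i+u_j+1/2][u_j-u_i+1/2]}\right)_{1\le i,j\le2n}.
\end{multline*}
\end{theorem}

\section{Conclusion}

We have derived Theorem \ref{thm:main} from three substitutions in the addition
formula. The symmetry of $P_{2n}$ in $u_1,\dots,u_{2n}$, which the
Izergin--Korepin analysis needs as an input, is here a consequence of the result.
The period $\tau$ enters only in Theorem \ref{thm:identity}, whose proof is close
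in spirit to the interpolation proof of a determinant identity in \cite{Mo2}.

It would be interesting to find edge elements which yield Theorem
\ref{thm:second} directly. One may also try the method on the other boundaries
of \cite{Ku}, since Lemmas \ref{lem:sol} and \ref{lem:exch} do not depend on
the boundary.

\end{document}
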